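\documentclass[aps,prb,twocolumn,amsmath,amssymb,eqsecnum,nofootinbib]{revtex4}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\e}{\varepsilon}
\newcommand{\Em}{E_{\mathsf{min}}}
\newcommand{\Eb}{\mathcal{E}}
\newcommand{\Di}{\Delta_0^{(i)}}
\newcommand{\Df}{\Delta_0^{(f)}}
\newcommand{\loc}{\mathsf{loc}}

\begin{document}

\title{Majorana edge modes after a quench in a $p+ip$ superfluid: Memory loss and population inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the chiral Majorana edge modes of a 2D $p+ip$ superfluid are occupied after an interaction quench into phase {\bf II}, where the order parameter tends to a constant $\Delta_\infty$. Previous work found when these modes belong to the asymptotic spectrum, but left their occupation open. For $\Delta_\infty^2<\mu_\infty$, with $\mu_\infty$ the asymptotic chemical potential, the order parameter has an oscillating $t^{-1/2}$ tail. We show that this tail never becomes negligible at an edge. An edge excitation present at a late time $T$ survives until time $t$ with probability $(T/t)^\Gamma$. The initial edge state is erased, together with its Fermi step, and the occupation tends to a weighted mean of the bulk distribution at two sideband energies. We prove these statements with error bounds, taking the late-time form of the bulk order parameter as input. The coefficients of the tail follow from the Lax construction by matched asymptotics, which gives $\Gamma$ and the final occupation in closed form at any pairing strength. For weak pairing, an arbitrarily small quench eventually inverts the edge population. The effective temperature is then $-3/8$ of the bulk gap, independent of the size and direction of the quench. For $\Delta_\infty^2>\mu_\infty>0$ the edge retains its late-time memory.
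\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A topological superfluid is recognized by its boundary. The weak-pairing phase of a 2D $p+ip$ superfluid has a chiral branch of Majorana modes at its edge, and in equilibrium this branch carries a quantized heat current.\cite{ReadGreen,StoneRoy} Far from equilibrium there are two separate questions: does the branch appear in the spectrum, and how is it occupied?

Foster, Dzero, Gurarie, and Yuzbashyan\cite{FDGY} answered the first question for a quench of the pairing interaction. They obtained the long-time bulk dynamics from integrability, and showed that a Green's function winding number $W$ signals the presence of edge modes. They left the second question open, since a boundary destroys integrability, and asked whether the steady state has a quantized thermal conductance.

Later studies of this model have addressed the Floquet edge spectrum,\cite{FGDY} spectroscopic probes,\cite{LiaoFoster} competition with the opposite chirality,\cite{Zabalo} and the quantum Fisher information.\cite{Varrone} To our knowledge the edge occupation has remained undetermined. It has been studied for sudden quenches of non-interacting models.\cite{Perfetto,Sacramento,Caio} There the post-quench Hamiltonian is static, so each edge occupation is a constant set by the initial state.

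In this work we show that a self-consistent quench behaves differently. The order parameter approaches its limit through Volkov-Kogan oscillations,\cite{VolkovKogan,YD} whose power-law decay was recently observed in an s-wave cavity simulator.\cite{Maruko} Their amplitude falls as $t^{-1/2}$, so they transfer quasiparticles between edge and bulk at a rate proportional to $1/t$. The time integral of this rate diverges. The edge therefore forgets its initial state, and its final occupation is fixed by bulk quantities that integrability does supply.

Our results are collected in Sec.~\ref{Sec:Results}. They comprise a relaxation law with error bounds, explicit formulas for its exponent and limit, and a universal inverted edge distribution at weak pairing.

We use several earlier ideas. The balance of ionization and refill rates is known for Andreev levels under a steady microwave drive.\cite{Riwar} Golden-rule decay under weak, spatially localized drives has been proved by Soffer and Weinstein and by Kirr and Weinstein.\cite{SW} The drive here acts on the whole sample, and we control it by Cook's method.\cite{Cook} Our calculation of the tail adapts the Zakharov-Manakov analysis of dispersive tails in integrable equations.\cite{ZM}

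\subsection{The bulk quench \label{Sec:Bulk}}

We recall the results of Ref.~\onlinecite{FDGY} that we need. The fermion mass is one and $\e=k_x^2+k_y^2$. The system starts in a $p+ip$ ground state of the reduced BCS model, with parameters $\{\Di,\mu_0^{(i)}\}$. At $t=0$ the coupling changes from $g_i$ to $g_f$, and we define $\beta=2\pi(1/g_f-1/g_i)$. The ground state amplitude at coupling $g_f$ is $\Df$.

In phase {\bf II} the order parameter tends to $\Delta_\infty e^{-2i\mu_\infty t}$. We abbreviate $\Delta\equiv\Delta_\infty$ and $\mu\equiv\mu_\infty$, and consider $\mu>0$, for which $W=1$. The asymptotic dispersion is
\begin{equation}
\Eb(\e)=\sqrt{(\e/2-\mu)^2+\e\Delta^2}.
\end{equation}
The bulk level with energy $\pm\Eb(\e)$ has limiting occupation $[1\pm\gamma(\e)]/2$. The Cooper pair distribution $\gamma$ is given by
\begin{equation}\label{gamma}
\gamma^2(\e)=\big[\im\sqrt{I(\e+i0)}\big]^2/(\pi\e)^2 .
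\end{equation}
Its sign is negative at large $\e$ and reverses at each zero crossing. Here $I$ is the conserved Lax norm,
\begin{equation}\label{I}
\begin{aligned}
I(u)&=[\Eb^{(i)}(u)f(u)]^2+\beta\,(u-2\mu_0^{(i)})f(u)+\beta^2,\\
f(u)&=\int_0^{\e_\Lambda}\frac{\e\,d\e}{(u-\e)\,\Eb^{(i)}(\e)},
\end{aligned}
\end{equation}
$\Eb^{(i)}$ is the pre-quench dispersion, and $\e_\Lambda$ is the cutoff. The isolated roots of $I$ determine $\Delta$ and $\mu$.

For $\Delta^2<\mu$, the dispersion has its minimum $\Em$ at $\e_0>0$:
\begin{equation}
\e_0=2(\mu-\Delta^2),\qquad \Em=\Delta\sqrt{2\mu-\Delta^2}.
\end{equation}
The order parameter then has a $t^{-1/2}$ tail with frequency $\Omega\equiv2\Em$. For $\Delta^2>\mu$ the tail decays as $t^{-2}$, or as $t^{-3/2}$ for a critical initial state. A sharp cutoff adds a rapidly oscillating term of order $1/t$.

\subsection{Outline}

Section~\ref{Sec:Results} defines the edge problem and states the results. In Sec.~\ref{Sec:Side} we solve for the sidebands of the edge mode. Section~\ref{Sec:Proof} proves the relaxation law, and Sec.~\ref{Sec:Tail} computes the coefficients of the tail. Time scales and open questions are discussed in Sec.~\ref{Sec:End}. The Appendix treats a resonance that arises at zero edge momentum.

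\section{Edge dynamics: Key results \label{Sec:Results}}

\subsection{Half-plane model}

We confine the fermions to $x>0$ with a hard wall. In the reduced BCS model the order parameter is a single global variable, to which the wall contributes a fraction that vanishes with the inverse system size. We therefore solve the Bogoliubov-de Gennes equation on the half-plane with the bulk order parameter.

At late times we gauge away its phase. Then $\Delta(t)$ is the modulus, and $-2\mu(t)$ is the time derivative of the phase. The momentum $q\equiv-k_y$ is conserved. After a constant rotation in Nambu space,
\begin{equation}\label{H}
\begin{gathered}
H(t)=\begin{bmatrix}\Delta(t)q&\xi+\Delta(t)\partial_x\\ \xi-\Delta(t)\partial_x&-\Delta(t)q\end{bmatrix},\\
\xi=\tfrac12(q^2-\partial_x^2)-\mu(t),
\end{gathered}
\end{equation}
acting on spinors that vanish at $x=0$. We denote its unitary propagator by $U(t,t')$ and its limit as $t\to\infty$ by $H$.

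For $|q|<k_F\equiv\sqrt{2\mu}$, $H$ has a normalized edge mode $\phi$ with energy $E=\Delta q$. Its occupation is
\begin{equation}
n_q(t)=\langle\phi,P(t)\phi\rangle,\quad P(t)=U(t,0)P(0)U(0,t).
\end{equation}
The one-body density matrix $P(0)$ fills the negative-energy states of the pre-quench Hamiltonian. If that Hamiltonian has an edge mode, its occupation may be arbitrary.

We assume the following late-time form of the drive, for some $0<\delta\le1/2$:
\begin{multline}\label{Tail}
\begin{bmatrix}\Delta(t)-\Delta\\ \mu(t)-\mu\end{bmatrix}
=\re\bigg\{\begin{bmatrix}a\\ b\end{bmatrix}\frac{e^{-i\theta(t)}}{\sqrt t}\\
+\sum_l\begin{bmatrix}a_l(t)\\ b_l(t)\end{bmatrix}e^{-i\Omega_lt}\bigg\}+O(t^{-1-\delta}).
\end{multline}
Here $\theta=\Omega t+\nu\ln t$, with $\nu$ any real number, and the sum is finite. The functions $a_l$ and $b_l$ are \emph{slow}, meaning that their $m$th derivatives are $O(t^{-1-m})$ for $m=0,1,2$.

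The leading term is the tail of Sec.~\ref{Sec:Bulk}, with a logarithmic phase allowed. The sum accommodates its harmonics and the cutoff term. For $\Delta^2>\mu$ we have $a=b=0$. Equation~(\ref{Tail}) is a hypothesis about the bulk solution: Ref.~\onlinecite{FDGY} gives the leading behavior, and we assume that the corrections have this usual stationary-phase structure.

\subsection{Relaxation law}

The tail couples the edge mode to the sideband energies $\omega_s=E+s\Omega$, with $s=\pm$. At each of them the equation $\Eb(\e)=|\omega_s|$ has two solutions,
\begin{equation}\label{Channels}
\e_{sj}=\e_0+2jR_s,\quad R_s=\sqrt{\omega_s^2-\Em^2},\quad j=\pm.
\end{equation}
The channel $\alpha=(s,j)$ is \emph{open} if $\e_\alpha$ is real and exceeds $q^2$. Each open channel has a bulk occupation
\begin{equation}\label{nalpha}
n_\alpha=\tfrac12[1+s\gamma(\e_\alpha)]
\end{equation}
and a dimensionless rate $\Gamma_\alpha\ge0$, defined in Eq.~(\ref{Flux}). Summing over open channels, we set
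\begin{equation}\label{ninf}
\Gamma=\sum_\alpha\Gamma_\alpha,\qquad n_q^\infty=\frac1\Gamma\sum_\alpha\Gamma_\alpha n_\alpha .
\end{equation}

Our main result is the following. \emph{Assume Eq.~(\ref{Tail}). For all but finitely many $q$ with $|q|<k_F$, as $T\to\infty$ and uniformly in $t\ge T$,}
\begin{subequations}\label{Main}
\begin{gather}
|\langle\phi,U(t,T)\phi\rangle|=(T/t)^{\Gamma/2}+O(T^{-\delta/2}),\label{MainA}\\
n_q(t)-n_q^\infty=(T/t)^{\Gamma}\,[n_q(T)-n_q^\infty]+O(T^{-\delta/2}).\label{MainB}
\end{gather}
\end{subequations}
If $\Gamma=0$, the second line reads $n_q(t)=n_q(T)+O(T^{-\delta/2})$. The excluded momenta are listed in Sec.~\ref{Sec:Dress}.

Taking $T=\sqrt t$ shows that $n_q(t)\to n_q^\infty$ whenever $\Gamma>0$. This limit does not depend on how the edge was initially filled, or on whether the initial state had edge modes at all. The quench need not be weak, because the small parameter is $1/T$.

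For $\Delta^2>\mu$ we have $\Gamma=0$, and late-time edge occupations are preserved. We find below that $\Gamma>0$ for $\Delta^2<\mu$. The line $\Delta^2=\mu$ thus divides the $W=1$ region into a part with edge memory and a part without it.

\subsection{Explicit rates}

For $\Delta^2<\mu$, the Lax construction gives (Sec.~\ref{Sec:Tail})
\begin{equation}\label{ab}
b=\Delta\,a,\qquad |a|^2=\frac{\Em}{\pi\e_0}\,\ell,
\end{equation}
where, with $I=I(\e_0+i0)$,
\begin{equation}\label{ell}
\ell=\ln\frac{|I|+\re I+2\pi^2\e_0^2}{2|I|}.
\end{equation}
We have $\ell>0$ for every $\beta\neq0$. Equation~(\ref{ab}) is derived by matched asymptotics, without error bounds. The proof of Eq.~(\ref{Main}) does not use it.

Let $k_{sj}^2=\e_{sj}-q^2$, with $\sgn k_{sj}=-sj$ in an open channel and $\im k_{sj}>0$ in a closed one. The rates are then
\begin{multline}\label{Rates}
\Gamma_{sj}=\frac{\ell}{\pi}\,\frac{\Delta(k_F^2-q^2)R_s|k_{sj}|}{\e_0\,(\omega_s+E)^2}\\
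\times\left|\frac{\Delta^2-jR_s+i\Delta k_{s,-j}}{2R_s+i\Delta(k_{s+}-k_{s-})}\right|^2 .
\end{multline}
Their sum is positive for every $|q|<k_F$. The factor $\ell$ cancels in $n_q^\infty$, so the size of the tail sets only the speed of relaxation. Equations~(\ref{gamma}), (\ref{nalpha}), (\ref{ninf}), and (\ref{Rates}) give the final edge occupation in closed form.

\subsection{Weak pairing: Population inversion}

For weak initial and final pairing, $\Em\simeq\Delta k_F$. We introduce $y=q/k_F=E/\Em$ and $\mathsf B=\ln(\Di/\Df)$. Phase {\bf II} is the range $|\mathsf B|<\pi/2$.\cite{FDGY} In this limit
\begin{equation}\label{WeakRates}
\begin{gathered}
\Gamma_s\equiv\sum_j\Gamma_{sj}=\frac{\ell}{8\pi}(1-sy)^{3/2}(3+sy)^{1/2},\\
\ell=-\ln(1-4\mathsf B^2/\pi^2).
\end{gathered}
\end{equation}
The exponent at the center of the Majorana branch is
\begin{equation}\label{Gamma0}
\Gamma(q=0)=\frac{\sqrt3}{4\pi}\ln\frac{1}{1-4\mathsf B^2/\pi^2}.
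\end{equation}
It diverges at both boundaries of phase {\bf II}.

For a small quench $\gamma\to-1$, so that $n_q^\infty\to\Gamma_-/(\Gamma_++\Gamma_-)$. Equivalently,
\begin{equation}\label{Invert}
\ln\frac{n_q^\infty}{1-n_q^\infty}=3\artanh y-\artanh\frac y3 .
\end{equation}
The right-hand side is positive for all $0<y<1$. \emph{Every positive-energy edge level ends up more than half filled}, although the bulk is nearly in its ground state. Near $q=0$, Eq.~(\ref{Invert}) is a Fermi distribution with temperature
\begin{equation}
\Theta_{\mathsf{eff}}=-\tfrac38\Em .
\end{equation}
Here the limit $t\to\infty$ is taken before $\mathsf B\to0$.

The inversion has a simple origin. A level with $E>0$ is refilled from the energy $E-\Omega$ and ionized into $E+\Omega$. The first lies closer to its continuum threshold, where the coupling to the edge mode is stronger, so refilling wins.

\subsection{Fermi step and heat transport}

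If the pre-quench state is topological, $P(0)$ jumps at $q=0$ by the projector onto the initial zero mode $\phi^{(i)}$. At any finite time $n_q(t)$ therefore has a Fermi step of height
\begin{equation}
Z(t)=|\langle\phi,U(t,0)\phi^{(i)}\rangle|^2_{q=0}.
\end{equation}
The proof of Eq.~(\ref{Main}) also shows that $Z(t)\to0$ for $\Gamma>0$, and that $t^\Gamma Z(t)$ converges if $\Gamma<\delta$. At $q=0$ it requires that one resonant coefficient vanish, which we derive in the Appendix at the level of Sec.~\ref{Sec:Tail}. Independently of this, Eq.~(\ref{Rates}) shows that $n_q^\infty\to1/2$ from both sides of $q=0$. The limiting distribution has no step.

Equation~(\ref{MainA}) also bears on the question of quantized heat transport. An excess edge population added at time $T$ travels a distance $L$ in a time $L/\Delta$. The fraction that remains in the edge branch is
\begin{equation}\label{Heat}
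\left(1+\frac{L}{\Delta\,T}\right)^{-\Gamma}.
\end{equation}
At low temperature we interpret this, with $\Gamma=\Gamma(0)$, as the ratio of the edge thermal conductance to its quantized value. It tends to zero if $L\to\infty$ first, and to one if $T\to\infty$ first.

\section{Edge mode and sidebands \label{Sec:Side}}

In this section we solve the stationary problems that enter the proof, and derive Eqs.~(\ref{Rates}) and (\ref{WeakRates}).

\subsection{Spectrum}

Let $D=\xi-\Delta\partial_x$, evaluated with the asymptotic parameters. The edge mode is $\phi=(\varphi,0)$ with $D\varphi=0$:
\begin{equation}
\varphi=Ne^{-\Delta x}\frac{\sin\kappa x}{\kappa},\qquad N^2=4\Delta(k_F^2-q^2),
\end{equation}
where $\kappa^2=k_F^2-q^2-\Delta^2$ may have either sign. The eigenvalue $E$ is simple. It is also isolated, since $\Eb(\e)>|E|$ for $\e\ge q^2$.

Let $h(k)$ be the $2\times2$ matrix obtained from $H$ by $\partial_x\to ik$. At an energy $\omega\ne E$, the plane wave solutions are $e^{ik_jx}(\zeta_j,\,\omega-E)$, with
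\begin{equation}
\zeta_j=-\Delta^2+jR+i\Delta k_j .
\end{equation}
Here $R$ and $k_j$ are defined as in Eq.~(\ref{Channels}), with $\im k_j\ge0$. In an open channel this spinor has squared norm $2\omega(\omega-E)$ and group velocity $jRk_j/\omega$. The sign convention for $k_{sj}$ selects waves moving \emph{toward} the wall.

The boundary condition can be imposed with these two waves whenever $\zeta_+\neq\zeta_-$. Since $k_+^2-k_-^2=4R$,
\begin{equation}\label{Det}
\zeta_+-\zeta_-=(k_+-k_-)\left[\tfrac12(k_++k_-)+i\Delta\right].
\end{equation}
The bracket has a positive imaginary part, so this vanishes only at $R=0$.

We call $\pm\Em$ and $\pm\Eb(q^2)$ the \emph{thresholds}. The resolvent kernel of $H$ is the whole-line kernel plus reflected waves, with denominators $R$, $k_j$, $\omega-E$, and $\zeta_+-\zeta_-$. It is therefore bounded up to the real axis, away from $E$ and the thresholds. For real $\omega$ and exponentially decaying $F$, it follows that
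\begin{multline}\label{Res}
\|(\omega+i\eta-H)^{-1}F\|^2\\
=-\eta^{-1}\im\langle F,(\omega+i\eta-H)^{-1}F\rangle=O(\eta^{-1})
\end{multline}
as $\eta\to0^+$, away from those points. The bound also holds at $\omega=E$ if $\langle\phi,F\rangle=0$.

\subsection{Sideband amplitudes}

The leading part of $H(t)-H$ is $t^{-1/2}\sum_sV_se^{-is\theta}$, where
\begin{equation}
V_+=\tfrac12(a\,\partial_\Delta H+b\,\partial_\mu H),\qquad V_-=V_+^\dagger .
\end{equation}
For $\Delta^2<\mu$ we have $\Omega>\Delta k_F>|E|$, so $\sgn\omega_s=s$. We define $\psi_s$ as the solution of
\begin{equation}\label{psis}
(\omega_s-H)\psi_s=V_s\phi,\qquad\psi_s(0)=0,
\end{equation}
that contains only incoming and decaying waves. It exists away from thresholds by Eq.~(\ref{Det}).

Fix a smooth function $\rho(x)$ that vanishes near $x=0$ and equals one for $x\ge1$. Then
\begin{equation}\label{Split}
\psi_s=\psi_s^\loc+\rho\sum_{j\ \mathrm{open}}C_\alpha e^{ik_\alpha x}w_\alpha,
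\end{equation}
where $\psi_s^\loc$ decays exponentially and $w_\alpha$ is a unit spinor. With $v_\alpha=R_s|k_\alpha/\omega_s|$ the speed of the wave, we define
\begin{equation}\label{Flux}
\Gamma_\alpha=v_\alpha|C_\alpha|^2 .
\end{equation}
Multiplying Eq.~(\ref{psis}) by $\psi_s^\dagger$ and integrating by parts gives the flux identity
\begin{equation}\label{Optical}
\im\langle V_s\phi,\psi_s\rangle=\tfrac12\sum_j\Gamma_{sj}.
\end{equation}

We now take $b=\Delta a$ and drop the index $s$. The source is $V_+\phi=\frac a2(q\varphi,-g)$, with
\[
g=\varphi'+\Delta\varphi=Ne^{-\Delta x}\cos\kappa x .
\]
For $V_-$, replace $a$ by $a^*$. Using $Dg=0$, one checks by substitution that
\begin{multline}
\frac2a\,\psi=\frac{q\,\phi}{\omega-E}-\frac1{\omega^2-E^2}\begin{bmatrix}2\Delta g'\\(\omega-E)g\end{bmatrix}\\
+\frac N{\omega^2-E^2}\sum_jp_j\begin{bmatrix}\zeta_j\\ \omega-E\end{bmatrix}e^{ik_jx}
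\end{multline}
solves the differential equation for any $p_\pm$. Since $g(0)=N$ and $g'(0)=-\Delta N$, the boundary condition requires $\sum_jp_j=1$ and $\sum_jp_j\zeta_j=-2\Delta^2$. Hence
\begin{equation}
p_j=\frac{2\Delta^2+\zeta_{-j}}{\zeta_{-j}-\zeta_j},\quad
\Gamma_j=\frac{|a|^2N^2R\,|k_j|\,|p_j|^2}{2\Omega\,(\omega+E)^2}.
\end{equation}
Inserting Eq.~(\ref{ab}) gives Eq.~(\ref{Rates}).

To see that $\Gamma>0$, choose $s$ so that $sq\ge0$. Then $R_s\ge\sqrt3\Em>\Delta^2$, so $\e_{s+}>2\mu$ and the channel $(s,+)$ is open. The numerator of $p_+$ has real part at most $\Delta^2-R_s<0$, and cannot vanish.

At weak pairing we have $\e_0\to k_F^2$, $|k_{sj}|\to k_F\sqrt{1-y^2}$, and $|p_j|^2\to1/4$. In addition,
\[
\begin{gathered}
R_s=\Em\sqrt{(1+sy)(3+sy)},\\
|\omega_s+E|=2\Em(1+sy).
\end{gathered}
\]
These give the first line of Eq.~(\ref{WeakRates}).

\section{Proof of the relaxation law \label{Sec:Proof}}

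In this section we establish Eq.~(\ref{Main}). We evolve the edge mode \emph{backward} in time. It turns into a smaller multiple of itself plus incoming wave packets, and the occupation of these packets is a bulk property.

The only estimate needed for $U$ is a consequence of unitarity.\cite{Cook} If $\Psi$ obeys the boundary condition, then
\begin{equation}\label{Cook}
\|\Psi(t_1)-U(t_1,t_2)\Psi(t_2)\|\le\int_{t_1}^{t_2}\|[i\partial_t-H(t)]\Psi\|\,dt .
\end{equation}
We call the function inside the last norm the \emph{residual} of $\Psi$.

\subsection{Dressed bulk modes \label{Sec:Dress}}

By Eq.~(\ref{Tail}), up to terms with coefficients $O(t^{-1-\delta})$,
\begin{equation}
H(t)=H+t^{-1/2}\sum_sV_se^{-is\theta}+\sum_\lambda\mathcal W_\lambda(t)e^{-i\lambda t}.
\end{equation}
The operators $\mathcal W_\lambda$ have slow coefficients, and $\lambda$ runs over $\{0,\pm2\Omega,\pm\Omega_l\}$. We impose two conditions on $q$:

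(i) None of the energies $\omega_s$ and $E+\lambda$ is a threshold.

(ii) In every open channel, $2\omega_s+\lambda\neq0$.

\noindent Each failure is a nontrivial polynomial equation in $q$, so only finitely many momenta are excluded. If $a=b=0$ there are no channels, and only the condition on $E+\lambda$ is needed.

Consider one open channel, and suppress its label. We solve $i\dot u=h(k,t)u$ approximately with
\begin{multline}\label{Dress}
\tilde u=e^{-i\omega t-iS(t)}\Big[w+t^{-1/2}\sum_{s'}\mathsf y_{s'}e^{-is'\theta}\\
+\sum_\lambda\mathsf y_\lambda(t)e^{-i\lambda t}\Big].
\end{multline}
At order $t^{-1/2}$ we need
\begin{equation}\label{y}
(\omega+s'\Omega-h)\,\mathsf y_{s'}=V_{s'}(k)w .
\end{equation}
This is solvable because $2|\omega|>\Omega$.

At order $1/t$ we need $(\omega+\lambda-h)\mathsf y_\lambda=r_\lambda-\delta_{\lambda0}\dot Sw$, where the $r_\lambda$ are slow spinors known from the previous order. For $\lambda\ne0$, condition (ii) makes the matrix invertible. For $\lambda=0$ we take $\dot S=w^\dagger r_0$, which is real and slow. Condition (ii) is used only here, and can be dropped whenever $r_\lambda$ has no component along the null vector.

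The residual of $\tilde u$ is $O(t^{-1-\delta})$, which is integrable. There is thus an exact solution $u=\tilde u+O(t^{-\delta})$ of unit norm, defined for all $t\ge0$.

Let $P_k(t)$ be the bulk density matrix at momentum $k$. The number $u^\dagger P_ku$ is conserved. As $t\to\infty$, $u$ tends to $w$ up to a phase, so
\begin{equation}\label{Occ}
u^\dagger(0)P_k(0)u(0)=n_\alpha .
\end{equation}

\subsection{Wave packets}

For an envelope $B$, and for $\mathsf u$ equal to $\tilde u$ or $u$, we define
\begin{equation}
\Pi[B,\mathsf u]=e^{ikx}\left[B\,\mathsf u+B'e^{-i\omega t-iS}\,\tilde w\right],
\end{equation}
with $B$ and $B'$ evaluated at $t+x/v$. The spinor $\tilde w$ solves
\[
(\omega-h)\tilde w=-i(1+v^{-1}\partial_kh)w .
\]
It exists because $w^\dagger(\partial_kh)w=-v$.

On $e^{ikx}$ times an envelope, $H(t)$ acts as $h-i(\partial_kh)\partial_x-\frac12(\partial_k^2h)\partial_x^2$. The choice of $\tilde w$ cancels the leading term proportional to $B'$. The residual of $\Pi$ is then
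\begin{multline}\label{Packet}
e^{ikx}B\,[i\partial_t-h(k,t)]\mathsf u\\
+O\big[(1+t)^{-r}|B'|+|B''|+|B'''|\big],
\end{multline}
with $r=1/2$ for $\tilde u$ and $r=\delta$ for $u$.

\subsection{Backward evolution of the edge mode}

Fix $t_f\in[T,2T]$, and consider $T\le t\le t_f$. We define $c(t)$ by $c(t_f)=e^{iEt_f}$ and
\begin{equation}\label{c}
i\dot c=\Big[\frac1t\sum_s\langle V_s\phi,\psi_s\rangle+\langle\phi,\mathcal W_0\phi\rangle\Big]c .
\end{equation}
Since $\mathcal W_0$ is Hermitian, Eq.~(\ref{Optical}) gives $|c(t)|^2=(t/t_f)^\Gamma$.

Let $\tau=T^{1-\delta}$. Let $\vartheta$ be a smooth function equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$. For $t'\ge T$ we take the envelopes
\begin{equation}
B_\alpha(t')=C_\alpha\frac{c(t')}{\sqrt{t'}}\,e^{iS_\alpha(t')-is\nu\ln t'}\,\vartheta\Big(\frac{t'-t_f}{\tau}\Big).
\end{equation}
Their $L^2$ norms satisfy $\|B\|=O(1)$ and
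\begin{equation}\label{Norms}
\begin{gathered}
\|B'\|=O(T^{-1+\delta/2}),\\
\|B''\|+\|B'''\|=O(T^{-2+3\delta/2}).
\end{gathered}
\end{equation}
Our first approximation is
\begin{equation}\label{Psi1}
\Psi_1=c\,e^{-iEt}\Big[\phi+\sum_s\frac{e^{-is\theta}}{\sqrt t}\psi_s^\loc\Big]+\rho\sum_\alpha\Pi[B_\alpha,\tilde u_\alpha].
\end{equation}

The residual of $\Psi_1$ has an extended part, equal to $\rho$ times Eq.~(\ref{Packet}) summed over channels. Its norm is
\[
O(T^{-1-\delta}+T^{-3/2+\delta/2}+T^{-2+3\delta/2})=O(T^{-1-\delta/2}),
\]
where we used $\delta\le1/2$.

The rest of the residual is localized. It comes from the first term in Eq.~(\ref{Psi1}) and from the commutator $[H(t),\rho]$. On the support of that commutator $x\le1$, and $B_\alpha(t+x/v)=B_\alpha(t)+O(T^{-3/2})$. The envelopes were chosen so that the terms of order $t^{-1/2}$ there reproduce Eq.~(\ref{Split}). These terms cancel by Eq.~(\ref{psis}), leaving
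\begin{equation}\label{Local}
\sum_\lambda e^{-i(E+\lambda)t}F_\lambda(t)+O(T^{-1-\delta}).
\end{equation}
Each $F_\lambda$ is a finite sum of fixed, exponentially decaying functions. Their coefficients are $O(1/T)$, with time derivatives $O(1/T^2)$.

The term with $\lambda=0$ is
\begin{multline}
F_0=i\dot c\,\phi-c\,\mathcal W_0\phi-\frac ct\sum_sV_{-s}\psi_s^\loc\\
-\frac ct\sum_\alpha C_\alpha\Big([V_{-s},\rho]e^{ik_\alpha x}w_\alpha+[H,\rho]e^{ik_\alpha x}\mathsf y_{\alpha,-s}\Big).
\end{multline}
From $(H-E)\phi=0$ and Eq.~(\ref{y}) with $s'=-s$,
\[
\langle\phi,[H,\rho]e^{ikx}\mathsf y_{-s}\rangle=\langle\phi,\rho V_{-s}e^{ikx}w\rangle .
\]
In $\langle\phi,F_0\rangle$ the terms containing $V_{-s}$ thus recombine into $\langle\phi,V_{-s}\psi_s\rangle=\langle V_s\phi,\psi_s\rangle$. By Eq.~(\ref{c}), $\langle\phi,F_0\rangle=0$.

We remove Eq.~(\ref{Local}) by adding
\begin{equation}
\Psi_2=-\sum_\lambda e^{-i(E+\lambda)t}(E+\lambda+i\eta-H)^{-1}F_\lambda(t),
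\end{equation}
with $\eta=T^{-1/2}$. Condition (i) and Eq.~(\ref{Res}) give $\|\Psi_2\|+\|H\Psi_2\|=O(T^{-3/4})$. The new errors come from $\eta$, from $H(t)-H$, and from $\dot F_\lambda$. Each is $O(T^{-5/4})$.

The sum $\Psi=\Psi_1+\Psi_2$ vanishes at the wall, and its residual is $O(T^{-1-\delta/2})$. At $t=t_f$ the packets have amplitude $O(T^{-1/2})$ and length $O(\tau)$, so $\Psi(t_f)=\phi+O(T^{-\delta/2})$. We may now apply Eq.~(\ref{Cook}).

In the result we replace $\tilde u_\alpha$ by $u_\alpha$, and $B_\alpha$ by
\[
\bar B_\alpha(t')=B_\alpha(t')\big[1-\vartheta\big((t'-T)/\tau\big)\big].
\]
Both changes cost $O(T^{-\delta/2})$, and $\bar B_\alpha$ still obeys Eq.~(\ref{Norms}). Writing $X_\alpha(t)=\Pi[\bar B_\alpha,u_\alpha]$, we obtain
\begin{equation}\label{Back}
U(T,t_f)\phi=c(T)e^{-iET}\phi+\sum_\alpha X_\alpha(T)+O(T^{-\delta/2}).
\end{equation}
To the same accuracy,
\begin{equation}\label{Weights}
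\|X_\alpha(T)\|^2=\Gamma_\alpha\int_T^{t_f}\frac{dt'}{t'}\Big(\frac{t'}{t_f}\Big)^{\Gamma}
=\frac{\Gamma_\alpha}\Gamma\Big[1-\Big(\frac T{t_f}\Big)^\Gamma\Big].
\end{equation}

\subsection{Occupation of the incoming packets}

For $0\le t\le T$, the packet $X_\alpha(t)$ is supported in $x\ge v_\alpha(T-t+\tau)$, so it never touches the wall. By Eqs.~(\ref{Packet}) and (\ref{Norms}), its residual integrates to $O(T^{-\delta/2})$ over this interval. It is an approximate solution all the way back to the quench.

At $t=0$ we expand $u_\alpha(0)$ in the eigenvectors of the pre-quench matrix $h^{(i)}(k_\alpha)$. Each resulting packet is an eigenfunction of the pre-quench Hamiltonian up to $O(\|\bar B'\|)$, with a nonzero energy. By the spectral theorem, $P(0)$ acts on $X_\alpha(0)$ as the matrix $P_k(0)$ to this accuracy. The initial edge mode has exponentially small overlap with the packet, so its occupation does not enter.

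By Eq.~(\ref{Occ}),
\[
P_k(0)u_\alpha(0)=n_\alpha u_\alpha(0)+n_\alpha'u_\alpha^\perp(0),\qquad|n'_\alpha|\le1,
\]
where $u_\alpha^\perp$ is the bulk solution orthogonal to $u_\alpha$. It has the opposite energy and the opposite velocity. The same construction gives a packet $Y_\alpha(t)$ built on $u_\alpha^\perp$, which moves \emph{away} from the wall. Evolving both packets forward,
\begin{equation}\label{PX}
P(T)X_\alpha=n_\alpha X_\alpha+n'_\alpha Y_\alpha+O(T^{-\delta/2}),
\end{equation}
with the packets evaluated at time $T$.

Up to $O(T^{-\delta/2})$, the vectors $\phi$, $X_\alpha$, and $Y_\alpha$ are mutually orthogonal:

(a) The packets lie at $x\ge v_\alpha\tau$, where $\phi$ is exponentially small.

(b) $X_\alpha$ and $Y_\alpha$ have orthogonal spinors.

(c) Different channels have different $k_\alpha$, so their overlaps are $O(\|\bar B'\|)$ after an integration by parts. For $q\ne0$ the $\e_\alpha$ are distinct. For $q=0$, channels with equal $\e_\alpha$ have opposite $k_\alpha$.

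Now $n_q(t_f)$ is the expectation of $P(T)$ in the state (\ref{Back}). Equations~(\ref{Weights}) and (\ref{PX}) give
\[
n_q(t_f)=|c(T)|^2n_q(T)+[1-|c(T)|^2]\,n_q^\infty+O(T^{-\delta/2}).
\]
This is Eq.~(\ref{MainB}) for $t\le2T$. We iterate over the intervals $[2^mT,2^{m+1}T]$. The errors form a geometric series, which proves Eq.~(\ref{MainB}) for all $t\ge T$.

Finally, let $\mathcal A(t)=\langle\phi,U(t,t_0)\chi\rangle$, where $t_0\le T$ and $\chi$ decays exponentially. The packets $X_\alpha(t_0)$ are far from the support of $\chi$, so Eq.~(\ref{Back}) implies
\begin{equation}\label{Amp}
|\mathcal A(t_f)|=(T/t_f)^{\Gamma/2}|\mathcal A(T)|+O(T^{-\delta/2}).
\end{equation}
Iterating with $\chi=\phi$ proves Eq.~(\ref{MainA}). Iterating with $\chi=\phi^{(i)}$ and $t_0=0$ gives $Z(t)\to0$. If $\Gamma<\delta$, the increments of $t^{\Gamma/2}|\mathcal A(t)|$ are summable, so $t^\Gamma Z(t)$ converges. This completes the proof.

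\section{Coefficients of the tail \label{Sec:Tail}}

In this section we derive Eq.~(\ref{ab}) for quenches in the interior of phase {\bf II} with $\Delta^2<\mu$. The method is matched asymptotics, and we do not bound the terms that are dropped. We take the $1/t$ terms in Eq.~(\ref{Tail}) to be constant multiples of $t^{-1}e^{-im\theta}$ with $m=0,1,2$, apart from the non-resonant cutoff term.

\subsection{Lax eigenvectors}

In the original Nambu basis the bulk Hamiltonian is $h(\e,t)=[\e/2-\mu(t)]\sigma_z+\sqrt\e\,\Delta(t)\sigma_x$. The Lax vector of Ref.~\onlinecite{FDGY} defines a matrix
\[
\mathcal L(u,t)\propto L^z\sigma_z+\sqrt u\,(L^x\sigma_x+L^y\sigma_y),
\]
which obeys $i\partial_t\mathcal L=[h(u,t),\mathcal L]$. With a suitable normalization,
\begin{equation}\label{L0}
\mathcal L(u,0)=f(u)h^{(i)}(u)+\beta\sigma_z,\qquad\mathcal L^2=I(u).
\end{equation}
For $\im u>0$, $\mathcal L$ is bounded in time, and dephasing makes it tend to an analytic multiple of $h(u,\infty)$.\cite{FDGY}

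Let $e_{1,2}(u)$ be the unit eigenvectors of $\mathcal L(u,0)$. They are continuous and independent near $\e_0+i0$, because $I(\e+i0)$ vanishes only at phase boundaries. At that point we write $\mathcal L=(\mathbf X+i\mathbf Y)\cdot\boldsymbol\sigma$. Equations~(\ref{I}) and (\ref{L0}) give $|\mathbf Y|=\pi\e_0$, and $\mathbf X\times\mathbf Y\ne0$ for $\beta\ne0$. The squared Hilbert-Schmidt norm of the eigenprojector $(1+\mathcal L/\sqrt I)/2$ is
\begin{equation}\label{Angle}
\frac1{|\det(e_1,e_2)|^2}=\frac{|I|+\mathbf X^2+\mathbf Y^2}{2|I|}=e^\ell>1 .
\end{equation}
Here we used $\re I=\mathbf X^2-\mathbf Y^2$. The two eigenvectors are \emph{neither parallel nor orthogonal}.

Let $\Phi_{1,2}(u,t)$ be the bulk solutions with initial values $e_{1,2}$. They remain eigenvectors of $\mathcal L$, and we label them so that $\Phi_1$ tends to the negative-energy eigenvector of $h$ for $\im u>0$. With $d=u-\e_0$, we have $\Eb\simeq\Em+d^2/8\Em$. Thus $\Phi_1$ is the decaying solution in the first quadrant of $d$, and $\Phi_2$ is the decaying solution in the second.

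We now pass to the real axis. For $d>0$, $\Phi_1$ becomes a pure negative-energy state as $t\to\infty$. For $d<0$, $\Phi_2$ becomes a pure positive-energy state.

\subsection{Landau-Zener reduction}

We work in the eigenbasis of $h(\e,\infty)$, with Pauli matrices $\tau_a$, in the frame rotating through the angle $\theta$. Removing non-resonant terms as in Sec.~\ref{Sec:Dress} leaves, for small $d$,
\begin{equation}\label{Red}
h_{\mathsf{red}}=\frac{d^2}{8\Em}\tau_z+\frac{J(d)\tau_++\mathrm{H.c.}}{\sqrt t}+\frac Mt .
\end{equation}
The constant matrix $M$ is Hermitian and traceless. The coupling is the part of the tail transverse to the asymptotic field,
\begin{equation}
J(d)=\frac{\sqrt\e}{2\Eb(\e)}\left[\Delta(b-\Delta a)+\tfrac12a\,d\right].
\end{equation}

Suppose first that $J(0)\neq0$. The transverse term then dominates until $t\sim d^{-4}$, and the level splitting at that time is of order $d^2$. The evolution is adiabatic as $d\to0$. At intermediate times $\Phi_1$ and $\Phi_2$ are the two eigenvectors of the transverse term. They are orthogonal, which contradicts Eq.~(\ref{Angle}). Hence $b=\Delta a$, and $J\simeq J_1d$ with $J_1=a\sqrt{\e_0}/4\Em$.

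The dynamics now depends only on $z=d\sqrt t$:
\begin{equation}\label{LZ}
i\frac{d\Phi}{dz}=2\left[\frac{z\,\tau_z}{8\Em}+J_1\tau_++J_1^*\tau_-+\frac Mz\right]\Phi .
\end{equation}
Near $z=0$ its solutions behave as $|z|^{-2iM}$ times a constant spinor. The directions of $\Phi_{1,2}$ at fixed $t$ have limits as $d\to0$. If $M\neq0$, both spinors must therefore be eigenvectors of $M$. They are then parallel or orthogonal, again contradicting Eq.~(\ref{Angle}). Hence $M=0$.

Equation~(\ref{LZ}) is now the Landau-Zener problem on the whole $z$ axis. The solution $\Phi_2$ has $\tau_z=+1$ at $z=-\infty$, while $\Phi_1$ has $\tau_z=-1$ at $z=+\infty$. Their squared determinant is the probability of keeping $\tau_z=+1$:
\begin{equation}
|\det(e_1,e_2)|^2=e^{-16\pi\Em|J_1|^2}=e^{-\pi\e_0|a|^2/\Em}.
\end{equation}
Comparison with Eq.~(\ref{Angle}) gives Eq.~(\ref{ab}).

At weak pairing, $I(\e_0+i0)\simeq\beta^2-\pi^2\e_0^2$ and $\beta\simeq2\e_0\mathsf B$, which gives the second line of Eq.~(\ref{WeakRates}). As a check, for small $\mathsf B$ the gap oscillates with amplitude
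\[
\sqrt{\frac{\e_0|a|^2}{t}}=\frac{2|\mathsf B|\Em}{\pi^{3/2}\sqrt{\Em t}} .
\]
This agrees with the linear result for the s-wave model, Eq.~(6) of Ref.~\onlinecite{YD}, to which the weak-pairing dynamics reduces.

\section{Conclusion \label{Sec:End}}

\subsection{Time scales}

Our results hold in the collisionless regime, and before quasiparticles return from another boundary. At weak pairing, collisions set in at $t\sim\mu/\Em^2$.\cite{FDGY} The fraction of edge memory left at that time is of order $(\Em/\mu)^\Gamma$.

The full inversion in Eq.~(\ref{Invert}) requires $\ln(\Em t)\gg1/\Gamma$, which is a very long time for a small quench. The power law itself is more accessible. For $\Di/\Df=4$, Eq.~(\ref{Gamma0}) gives $\Gamma\simeq0.21$, a loss of nearly $40\%$ per decade in time.

\subsection{Summary and open questions}

We have obtained the occupation of the Majorana edge branch after phase {\bf II} quenches with $\Delta^2<\mu$. The winding number $W$ says that the branch exists, and Eq.~(\ref{ninf}) says how it is filled. The self-generated oscillations of the condensate erase the initial edge state, remove the Fermi step, and invert the population for small quenches at weak pairing. For $\Delta^2>\mu>0$, late-time occupations are preserved.

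The relaxation law is proved for any drive of the form (\ref{Tail}). We have not proved that the nonlinear bulk solution has this form with the stated remainder. The coefficients (\ref{ab}), and hence the explicit rates, rest on the asymptotic derivation of Sec.~\ref{Sec:Tail}.

Two extensions remain open. With short-range interactions the order parameter varies near the wall. We expect this to change the rates while preserving the mechanism, which needs only a $t^{-1/2}$ tail and an open sideband. The same mechanism should also act on Majorana modes bound to vortices.

\appendix

\section{Second-harmonic resonance at $q=0$}

At $q=0$ condition (ii) fails, because $2\omega_s=2s\Omega$. Here we show, at the level of Sec.~\ref{Sec:Tail}, that the resonant coefficient vanishes for the self-consistent drive. The proof of Sec.~\ref{Sec:Proof} then applies at $q=0$, provided that condition (i) holds and the cutoff term is non-resonant.

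Let $\Eb(\e_*)=\Omega$ and $d=u-\e_*$. Near $\e_*$ the averaged bulk Hamiltonian is
\[
\Eb'(\e_*)\,d\,\tau_z+M_*/t ,
\]
with $M_*$ constant and Hermitian. The resonant coefficient is the off-diagonal element of $M_*$.

One of the Lax solutions decays for all $\im d>0$. Up to normalization it is a function $\Phi(z)$ of $z=d\,t$. Its direction at fixed $t$ is continuous at $d=0$. Therefore $\Phi$ is $z^{-im}$ times an entire function, where $m$ is an eigenvalue of $M_*$.

At large $|z|$, throughout $0\le\arg z\le\pi$, the same solution behaves as $e^{i|\Eb'|z}z^{-im'}$, where $m'$ is a diagonal element of $M_*$. By unitarity, $|\Phi|$ is constant on each real half-line. The ratio of the two constants is $e^{\pi m}$ when evaluated at small $|z|$, and $e^{\pi m'}$ when evaluated at large $|z|$. Hence $m=m'$. A Hermitian $2\times2$ matrix with an eigenvalue on its diagonal is diagonal, so the resonant coefficient is zero.

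\end{document}
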